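\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Optimal Rates for Co-clustering of Nonsmooth Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Optimal error rates are established for co-clustering an $m\times n$ binary matrix generated by an arbitrary graphon. Every division of the rows and columns into $K$ classes is shown to have a population counterpart with identical class proportions, whose matrix of block sums differs from the observed one by $O_P(N^{-1/2})$ in Euclidean norm, where $N=\min(m,n)$. The constant is universal and $K$ is unrestricted, whereas the bound of Choi is $O_P(K\sqrt{\log n/n})$ for $K\le\sqrt n$ and fixed $m/n$. The converse approximation also holds, and both extend to sparse and to non-bipartite graphs. For the block densities in $L^1$, a rate of $\sqrt{K\log K/N}$ is obtained, which is optimal up to a factor $\sqrt{\log K}$.
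\end{abstract}

\section{Introduction}

Blockmodels are often fitted to networks that no one believes were generated by a blockmodel. The fit then serves as a summary: the vertices are sorted into classes, and the density of edges is reported for each pair of classes. If the vertices are a sample from a population, one would like to know that the summary describes the population as well. This is not automatic, because the classes are chosen after looking at the data, from among exponentially many possibilities.

Choi \cite{choi} gave such a guarantee for bipartite graphs generated by an arbitrary graphon. For every co-clustering of the data into $K\le\sqrt n$ classes, he showed that some co-clustering of the population has the same block sums and class proportions, up to an error of $O_P(K\sqrt{\log n/n})$. The factor $K$ suggests that finer summaries are less reliable in this metric.

We show that they are not. The error is $O_P(n^{-1/2})$ for all $K$, with a universal constant, and this cannot be improved for any $K\ge2$. We also match the class proportions exactly, allow any aspect ratio and edge density, and prove that every co-clustering of the population is approximated by one of the data. The main ingredient is a bound on the Gaussian complexity of a maximum of $K$ linear functions under a nuclear norm constraint, which does not depend on $K$.

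Section \ref{sec:related} reviews earlier results. Section \ref{sec:main} sets up the problem and states the main theorem. Section \ref{sec:ext} treats non-bipartite graphs, block densities and excess risk, and gives lower bounds. The main theorem is proven in Section \ref{sec:proof}, and the other results in the Appendix.

\section{Related Works}\label{sec:related}

Much of the work on graphons aims to estimate the graphon itself, either under smoothness or block structure \cite{glz}, or in cut distance \cite{kv}. Our target is instead a blocked version of the graphon. Convergence of the set of blocked versions, or quotients, is part of graph limit theory \cite{bclsv}. For bipartite graphs and fixed $K$, Choi and Wolfe \cite{cw} obtained the rate $n^{-1/4}$ for the convex hulls of these sets, and \cite{choi} obtained the result quoted above. We follow these two papers in comparing sets through their support functions.

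Three recent papers show that the maximum cut of a dense graph is estimated with error $O(n^{-1/2})$ from $n$ sampled vertices \cite{bw,bk,he}. Bender and Krauthgamer \cite{bk} also obtain $O(\sqrt{\log(2K)/n})$ for the maximum $K$-cut. The bound of Bei and Wu \cite{bw} for multilinear objectives gives a bias of $O(\|\theta\|n^{-1/2})$ for the maximum of a linear function of the block sums, with any fixed coefficient matrix $\theta$. These theorems concern the optimal value of one objective, chosen before sampling. Ours match every clustering, and so apply to all objectives at once. To pass to non-bipartite graphs we use the same device as \cite{bk}, a function class enlarged so as to be symmetric in the sample and a ghost sample. What is new here is the dependence on $K$, and not the exponent $1/2$ for fixed $K$.

Maxima of $K$ linear functions also arise in quantization and multiclass learning. The factor $K$ in \cite{choi} comes from a lemma in \cite{bdl}, and vector contraction \cite{maurer} reduces it to $\sqrt K$. Covering arguments reduce it further to a power of $\log(nK)$ \cite{ldzk}; for $k$-means, the corresponding bound of \cite{ac} is of order $\log(n/K)\sqrt{K\log K/n}$. Lemma \ref{le:gauss} below has no logarithm under a nuclear norm constraint, and only $\sqrt{\log(2K)}$ under a Euclidean one. The proof of the second bound uses chaining by mutual information \cite{aav,liu} and the optimality conditions of rate-distortion theory \cite{csiszar}, in a manner related to the measure decompositions of \cite{eldan}.

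\section{Co-clustering of nonsmooth graphons}\label{sec:main}

We use the notation of \cite{choi}. The Euclidean norm of a vector or matrix is written $\|\cdot\|$, and the sum of the absolute values of its entries is written $\|\cdot\|_1$. The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

\subsection{Problem Formulation}

\paragraph{Data generating process} Each row and each column carries a latent variable.

\begin{definition}[Bipartite Graphon]\label{def:graphon}
Let $0<\rho\le1$, and let $\omega:[0,1]^2\to[0,\rho]$ be Borel measurable. Draw $x_1,\dots,x_m,y_1,\dots,y_n$ independently and uniformly from $[0,1]$. Given these, the entries of $A\in\{0,1\}^{m\times n}$ are independent, with $A_{ij}\sim\operatorname{Bernoulli}(\omega(x_i,y_j))$.
\end{definition}

Taking $\rho=1$ allows every graphon, and smaller values describe sparse graphs. We write $N=\min(m,n)$.

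\paragraph{Co-clustering} For labels $S\in[K]^m$ and $T\in[K]^n$, the block sums are
\[
[\Phi_A(S,T)]_{st}=\frac1{mn}\sum_{i,j}A_{ij}1\{S_i=s,T_j=t\},\qquad s,t\in[K].
\]
The vectors $\pi_S,\pi_T\in[0,1]^K$ list the fractions of rows and of columns in each class.

\paragraph{Population co-blockmodel} For Borel maps $\sigma,\tau:[0,1]\to[K]$, let $\pi_\sigma$ and $\pi_\tau$ list the measures of the classes, and let
\begin{align*}
[\Phi_\omega(\sigma,\tau)]_{st}&=\iint\omega(x,y)1\{\sigma(x)=s,\tau(y)=t\}\,dx\,dy,\\
[\Phi_\omega(S,\tau)]_{st}&=\frac1m\sum_i\int\omega(x_i,y)1\{S_i=s,\tau(y)=t\}\,dy.
\end{align*}

\subsection{Approximation Result for Co-clustering}

The first three parts of Theorem \ref{th:main} carry co-clusterings from the data to the population. The fourth carries them back.

\begin{theorem}\label{th:main}
Let $m,n,K\ge1$ be arbitrary, and let $A$ follow Definition \ref{def:graphon}. There is a random variable $Z$ with
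\[
\E Z\le C\sqrt{\rho/N}
\]
for which the following statements hold.
\begin{enumerate}
\item For each $T\in[K]^n$ there exists $\tau_T$ with $\pi_{\tau_T}=\pi_T$ and
\[ \max_S\|\Phi_A(S,T)-\Phi_\omega(S,\tau_T)\|\le Z.\]
\item For each $S\in[K]^m$ there exists $\sigma_S$ with $\pi_{\sigma_S}=\pi_S$ and
\[ \sup_\tau\|\Phi_\omega(S,\tau)-\Phi_\omega(\sigma_S,\tau)\|\le Z.\]
\item These maps satisfy
\[ \max_{S,T}\|\Phi_A(S,T)-\Phi_\omega(\sigma_S,\tau_T)\|\le Z.\]
\item There are maps $\sigma\mapsto S_\sigma$ and $\tau\mapsto T_\tau$ such that, for all $\sigma$ and $\tau$,
\[ \|\Phi_A(S_\sigma,T_\tau)-\Phi_\omega(\sigma,\tau)\|+\sqrt\rho\,\big(\|\pi_{S_\sigma}-\pi_\sigma\|+\|\pi_{T_\tau}-\pi_\tau\|\big)\le Z.\]
\end{enumerate}
\end{theorem}

\paragraph{Remarks for Theorem \ref{th:main}}
With $\rho=1$, Markov's inequality gives \cite[Thm 1]{choi} with $n^{-1/2}$ in place of $K\sqrt{\log n/n}$, and without the restriction on $K$. Choosing $K=\max(m,n)$ covers all partitions of the data simultaneously, so the number of classes may itself be selected from the data.

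When $\omega$ is of order $\rho$, the relative error $Z/\rho$ is $O_P((\rho N)^{-1/2})$, which vanishes as soon as $\rho N\to\infty$. Theorem \ref{th:lower} shows that the bound is attained for all $K\ge2$ and $\rho\ge1/N$. For smaller $\rho$ the trivial bound $O_P(\rho)$ on the block sums is better.

It is left open in \cite[Sec 4.3]{choi} whether the maps $S\mapsto\sigma_S$ and $T\mapsto\tau_T$ are approximately onto. Parts 3 and 4 show that for blockmodels they are, at the level of block sums: every $\Phi_\omega(\sigma,\tau)$ lies within $2Z$ of some $\Phi_\omega(\sigma_S,\tau_T)$. As in \cite{choi}, the maps depend on $\omega$ and the latent variables, and are not computed from the data.

\section{Extensions of Theorem \ref{th:main}}\label{sec:ext}

\subsection{Non-bipartite Graphs}

Let $\omega:[0,1]^2\to[0,\rho]$ be symmetric and Borel, and let $x_1,\dots,x_n$ be i.i.d.\ uniform. Given these, let $A$ be symmetric with zero diagonal and independent entries $A_{ij}\sim\operatorname{Bernoulli}(\omega(x_i,x_j))$ for $i<j$. The definitions above apply with $m=n=N$.

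\begin{theorem}\label{th:sym}
In this model, for all $n,K\ge1$, there is a random variable $Z$ with $\E Z\le C\sqrt{\rho/n}$ for which the following statements hold.
\begin{enumerate}
\item There is a single map $S\mapsto\sigma_S$ with $\pi_{\sigma_S}=\pi_S$ and
\[\max_{S,T}\|\Phi_A(S,T)-\Phi_\omega(\sigma_S,\sigma_T)\|\le Z.\]
\item There is a single map $\sigma\mapsto S_\sigma$ such that, for all $\sigma$ and $\tau$,
\[\|\Phi_A(S_\sigma,S_\tau)-\Phi_\omega(\sigma,\tau)\|+\sqrt\rho\,\|\pi_{S_\sigma}-\pi_\sigma\|\le Z.\]
\end{enumerate}
\end{theorem}

The case $S=T$ is ordinary blockmodeling, where the rows and columns share one partition.

\subsection{Block Densities and Population Risk}

For $K$ classes of equal size, $\|\Phi_\omega\|$ is itself at most $1/K$, so a stronger norm is of interest. Let $\hat\theta_{st}$ and $\theta^\omega_{st}$ be the edge densities of block $(s,t)$ under $(S,T)$ and under $(\sigma_S,\tau_T)$. Since the proportions agree exactly,
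\[
\|\Phi_A(S,T)-\Phi_\omega(\sigma_S,\tau_T)\|_1=\sum_{s,t}\pi_S(s)\pi_T(t)\,|\hat\theta_{st}-\theta^\omega_{st}|.
\]

\begin{theorem}\label{th:l1}
Let $\rho=1$. Theorems \ref{th:main} and \ref{th:sym} remain true, possibly with different maps, if every norm is replaced by $\|\cdot\|_1$ and the bound on $Z$ is replaced by
\[
\E Z\le C\sqrt{K\log(2K)/N}.
\]
\end{theorem}

\paragraph{Remarks for Theorem \ref{th:l1}}
The bound implied by \cite[Thm 1]{choi} in this norm is $K^2\sqrt{\log n/n}$. The new bound is informative up to $K\log K=o(N)$.

It also yields an oracle inequality. In the bipartite model, for $\theta\in[0,1]^{K\times K}$, let
\[
R_A(S,T;\theta)=\frac1{mn}\sum_{i,j}(A_{ij}-\theta_{S_iT_j})^2,\qquad
R_\omega(\sigma,\tau;\theta)=\iint\big(\omega(x,y)-\theta_{\sigma(x)\tau(y)}\big)^2dx\,dy.
\]
Up to a term that is free of the labels and of $\theta$, the difference $R_A-R_\omega$ equals
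\[
-2\ip{\theta,\Phi_A(S,T)-\Phi_\omega(\sigma,\tau)}+\sum_{s,t}\theta_{st}^2\big(\pi_S(s)\pi_T(t)-\pi_\sigma(s)\pi_\tau(t)\big).
\]
This is at most $2Z$ in absolute value under either of the two matchings. Hence any $(S,T,\theta)$ that minimizes $R_A$ to within $\eta$ satisfies
\[
R_\omega(\sigma_S,\tau_T;\theta)\le\inf_{\sigma,\tau,\theta'}R_\omega(\sigma,\tau;\theta')+\eta+4Z,
\]
where the infimum runs over all population co-blockmodels with $K$ classes.

\subsection{Lower Bounds}

In the bipartite model, let
\[
\mathcal E=\max_{S,T}\inf_{\sigma,\tau}\big(\|\Phi_A(S,T)-\Phi_\omega(\sigma,\tau)\|+\|\pi_S-\pi_\sigma\|+\|\pi_T-\pi_\tau\|\big),
\]
and let $\mathcal E_1$ be the same quantity with $\|\cdot\|_1$ throughout.

\begin{theorem}\label{th:lower}
Let $K\ge2$.
\begin{enumerate}
\item If $1/N\le\rho\le1$, some graphon $\omega\le\rho$ satisfies $\mathbb P(\mathcal E\ge c\sqrt{\rho/N})\ge c$.
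\item If $K\le N$, some graphon $\omega$ satisfies $\mathbb P(\mathcal E_1\ge c\sqrt{K/N})\ge c$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{th:main} is optimal up to a universal constant. For Theorem \ref{th:l1} a factor $\sqrt{\log K}$ separates the upper and lower bounds, and we do not close this gap.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first outline the argument and fix notation. We then state four lemmas, deduce the theorem from them, and prove the lemmas.

\subsection{Proof Sketch}

Let $W_{ij}=\omega(x_i,y_j)$, and define $\Phi_W$ in the same way as $\Phi_A$. There are three steps.
\begin{itemize}
\item[S1:] We replace $\Phi_A$ by $\Phi_W$, at a cost that does not depend on $K$.
\item[S2:] We summarize a labeling of the columns by a matrix with $K$ rows, and show that the sample and population summaries form nearly the same set.
\item[S3:] We repeat S2 for labelings of the rows.
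\end{itemize}
In \cite{choi} the summaries are compared in Euclidean norm. We will see that the operator norm suffices, and that it makes the dependence on $K$ disappear.

One construction serves for all of the theorems. Let $z_1,\dots,z_n$ be i.i.d.\ uniform on $[0,1]$. Call a map $g$ \emph{admissible} if
\[
g(z)=\big(g_0(z),\ n^{-1/2}\psi(z_1,z),\dots,n^{-1/2}\psi(z_n,z)\big),
\]
where $g_0$ is a nonrandom Borel map into the unit ball of a separable Hilbert space, and $\psi$ is a nonrandom Borel function with $|\psi|\le1$. Then $g$ takes values in a Hilbert space $\Hb$, and $\|g\|^2\le2$. Theorem \ref{th:main} needs only $\psi=0$. The summaries $G_T,G_\tau\in\Hb^K$ have rows
\[
G_{T,t}=\frac1n\sum_j1\{T_j=t\}g(z_j),\qquad G_{\tau,t}=\int1\{\tau(z)=t\}g(z)\,dz.
\]
We identify $H=(h_1,\dots,h_K)\in\Hb^K$ with the operator $v\mapsto(\ip{h_t,v})_{t\in[K]}$. Let $\|\cdot\|_\circ$ be one of the two norms below, and let $\Bscr$ be the unit ball of its dual under $\ip{H,G}=\sum_t\ip{h_t,G_t}$.
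\begin{itemize}
\item[(a)] $\|\cdot\|_\circ$ is the operator norm. Then $\Bscr$ consists of the $H$ whose singular values sum to at most $1$. We set $\kappa=1$.
\item[(b)] $\|\cdot\|_\circ$ is the Euclidean norm. Then $\Bscr=\{H:\sum_t\|h_t\|^2\le1\}$. We set $\kappa=\sqrt{\log(2K)}$.
\end{itemize}
Case (b) is used only for Theorem \ref{th:l1}. The sets $\{G_T\}$ and $\{G_\tau\}$ have support functions
\[
\Gamma_n(H)=\frac1n\sum_j\max_t\ip{h_t,g(z_j)},\qquad\Gamma(H)=\int\max_t\ip{h_t,g(z)}\,dz.
\]

\subsection{Intermediate Results for Proof of Theorem \ref{th:main}}

Lemma \ref{le:noise} accomplishes S1.

\begin{lemma}\label{le:noise}
In both the bipartite and the non-bipartite model,
\begin{align*}
\E\max_{S,T}\|\Phi_A(S,T)-\Phi_W(S,T)\|&\le C\sqrt{\rho/N},\\
\E\max_{S,T}\|\Phi_A(S,T)-\Phi_W(S,T)\|_1&\le C\sqrt{\log(2K)/N+K^2/N^2},
\end{align*}
where $W_{ij}=\omega(x_i,x_j)$ for all $i,j$ in the non-bipartite model.
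\end{lemma}

Lemma \ref{le:gauss} is the central estimate.

\begin{lemma}\label{le:gauss}
Let $g_1,\dots,g_n$ lie in the unit ball of $\Hb$, and let $\gamma_1,\dots,\gamma_n$ be independent standard normal variables. In cases (a) and (b),
\[
\E\sup_{H\in\Bscr}\sum_j\gamma_j\max_t\ip{h_t,g_j}\le C\kappa\sqrt n.
\]
\end{lemma}

Lemmas \ref{le:support} and \ref{le:transfer} turn this estimate into a matching of labelings.

\begin{lemma}\label{le:support}
For admissible $g$, we have $\E\sup_{H\in\Bscr}|\Gamma_n(H)-\Gamma(H)|\le C\kappa n^{-1/2}$.
\end{lemma}

\begin{lemma}\label{le:transfer}
For admissible $g$, there is a random variable $\delta$ with $\E\delta\le C\kappa n^{-1/2}$ such that
\begin{enumerate}
\item[(i)] for each $T$ there exists $\tau$ with $\pi_\tau=\pi_T$ and $\|G_T-G_\tau\|_\circ\le\delta$;
\item[(ii)] for each $\tau$ there exists $T$ with $\|G_T-G_\tau\|_\circ+\|\pi_T-\pi_\tau\|\le\delta$.
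\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition on $x_1,\dots,x_m$, and let $g(y)=(\rho\sqrt m)^{-1}(\omega(x_i,y))_{i\le m}$. This map is admissible for the sample $y_1,\dots,y_n$. Given $S$, let $u_s=m^{-1/2}(1\{S_i=s\})_{i\le m}$. Then
\begin{equation}\label{eq:entries}
[\Phi_W(S,T)-\Phi_\omega(S,\tau)]_{st}=\rho\ip{u_s,G_{T,t}-G_{\tau,t}}.
\end{equation}
Since $\sum_s\|u_s\|^2=1$,
\begin{equation}\label{eq:cols}
\|\Phi_W(S,T)-\Phi_\omega(S,\tau)\|=\rho\Big(\sum_s\|(G_T-G_\tau)u_s\|^2\Big)^{1/2}\le\rho\|G_T-G_\tau\|_\op.
\end{equation}

Next let $f(x)=\omega(x,\cdot)/\rho\in L^2[0,1]$. This map is admissible for the sample $x_1,\dots,x_m$, and we write $F_S,F_\sigma$ for its summaries. The $(s,t)$ entry of $\Phi_\omega(S,\tau)-\Phi_\omega(\sigma,\tau)$ is $\rho\ip{F_{S,s}-F_{\sigma,s},1_{\{\tau=t\}}}$, and $\sum_t\|1_{\{\tau=t\}}\|^2=1$. Hence
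\begin{equation}\label{eq:rows}
\|\Phi_\omega(S,\tau)-\Phi_\omega(\sigma,\tau)\|\le\rho\|F_S-F_\sigma\|_\op.
\end{equation}

Apply case (a) of Lemma \ref{le:transfer} to $g$ and to $f$, obtaining $\delta_g$ and $\delta_f$. Let
\[
Z=\max_{S,T}\|\Phi_A(S,T)-\Phi_W(S,T)\|+\sqrt\rho\,(\delta_g+\delta_f).
\]
By Lemmas \ref{le:noise} and \ref{le:transfer}, $\E Z\le C\sqrt{\rho/N}$. Take $\tau_T$ and $\sigma_S$ from (i), and take $T_\tau$ and $S_\sigma$ from (ii). All four statements now follow from \eqref{eq:cols}, \eqref{eq:rows}, the triangle inequality and $\rho\le\sqrt\rho$.
\end{proof}

\subsection{Proof of Lemmas \ref{le:noise} -- \ref{le:transfer}}

We will use the Sudakov--Fernique inequality \cite[Thm 7.2.11]{vershynin}: if centered Gaussian processes on the same index set satisfy $\E(X_a-X_b)^2\le\E(Y_a-Y_b)^2$ for all $a,b$, then $\E\sup X_a\le\E\sup Y_a$. Here and below, it is enough to consider finite index sets.

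\begin{proof}[Proof of Lemma \ref{le:noise}]
Let $\mathcal M$ be a family of at most $e^\ell$ matrices with entries $\pm1$, where $\ell\ge1$. Given $W$, the maximal form of Bernstein's inequality \cite[Ch 2]{blm} bounds the expectation of $\max_{M\in\mathcal M}\ip{M,A-W}$ by $C(\sqrt{\rho mn\ell}+\ell)$. The same expectation is at most $\E\|A-W\|_1\le2\rho mn$. Since $\min(\ell,\rho mn)\le\sqrt{\rho mn\ell}$, we obtain
\begin{equation}\label{eq:bern}
\frac1{mn}\E\max_{M\in\mathcal M}\ip{M,A-W}\le C\sqrt{\frac{\rho\ell}{mn}}.
\end{equation}
In the non-bipartite model, apply this argument to $\sum_{i<j}(M_{ij}+M_{ji})(A_{ij}-W_{ij})$. The diagonal contributes at most $\rho n$, so \eqref{eq:bern} still holds.

Let $D=\Phi_A(S,T)-\Phi_W(S,T)$. The average of $(\epsilon^TD\epsilon')^2$ over $\epsilon,\epsilon'\in\{\pm1\}^K$ is $\|D\|^2$, so $\|D\|\le\max_{\epsilon,\epsilon'}\epsilon^TD\epsilon'$. Each $\epsilon^TD\epsilon'$ equals $\ip{M,A-W}/mn$ for a sign matrix $M$ of rank one. The first bound follows from \eqref{eq:bern} with $\ell=m+n$. For the second, use the matrices $M_{ij}=\theta_{S_iT_j}$ with $\theta\in\{\pm1\}^{K\times K}$, and $\ell=(m+n)\log(2K)+K^2$.
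\end{proof}

\begin{proof}[Proof of Lemma \ref{le:gauss}, case (a)]
Case (b) is proven in Appendix \ref{app:b}. Projecting the rows of $H$ onto the span of the $g_j$ does not increase its nuclear norm, so we may take $\Hb=\R^d$, with $d\ge K$ after padding by zeros. Subtracting the mean row $\bar h$ from every row does not increase the nuclear norm either. It changes the process by $\ip{\bar h,\sum_j\gamma_jg_j}$, whose supremum has expectation at most $\sqrt n$ because $\|\bar h\|\le1$. We may therefore assume that the rows sum to zero, so that
\[
X_j=\max_t\ip{h_t,g_j}\ge0.
\]

For each $H$, fix maximizing labels $T_j$, and let $n_t=\#\{j:T_j=t\}$. Permuting the rows leaves $X_j$ unchanged, so we may assume $n_1\ge\dots\ge n_K$. Fix also a singular value decomposition
\[
H=\sum_{i=1}^K\alpha_iu_iv_i^T,\qquad\alpha_1\ge\dots\ge\alpha_K\ge0,\qquad\sum_i\alpha_i\le1.
\]
Let $V$ have columns $v_i$, and let $c_t=(\alpha_iu_i(t))_{i\le K}$. Then $h_t=Vc_t$ and $\|h_t\|=\|c_t\|$. Primes will indicate the same quantities for a second matrix $H'$.

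\emph{Increments.} Suppose that $X_j\ge X_j'$, and put $t=T_j$. Then
\[
X_j-X_j'\le\ip{h_t-h_t',g_j}=\ip{V(c_t-c_t'),g_j}+\sum_iu_i'(t)\,\alpha_i'\ip{v_i-v_i',g_j}.
\]
The first term is at most $\|c_t-c_t'\|$. For the second, use $\sum_iu_i'(t)^2=1$ and
\[\alpha_i'(v_i-v_i')=(\alpha_iv_i-\alpha_i'v_i')-(\alpha_i-\alpha_i')v_i.\]
By the Cauchy--Schwarz inequality it is at most $a_j+\|\alpha-\alpha'\|$, where
\[a_j^2=\sum_i\ip{\alpha_iv_i-\alpha_i'v_i',g_j}^2.\]
Since $X_j'\ge0$, we also have $X_j-X_j'\le\|c_t\|$. Thus
\[
X_j-X_j'\le\min(\|c_t-c_t'\|,\|c_t\|)+a_j+\|\alpha-\alpha'\|.
\]
Let $D=\sum_tn_t\min(\|c_t-c_t'\|,\|c_t\|)^2$, and let $D'$ be the same sum with $H$ and $H'$ exchanged. Treating the indices with $X_j<X_j'$ symmetrically gives
\begin{equation}\label{eq:incr}
\sum_j(X_j-X_j')^2\le3\Big(D+D'+\sum_ja_j^2+n\|\alpha-\alpha'\|^2\Big).
\end{equation}

\emph{Comparison.} Let $B_{ti}$ be standard Brownian motions, and let $\zeta_{ji}$ and $\eta_i$ be standard normal, all independent. Define
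\[
Y_H=\sum_{i=1}^K\alpha_i\Big[\sum_tu_i(t)B_{ti}(n_t)+\Big\langle v_i,\sum_j\zeta_{ji}g_j\Big\rangle+\sqrt n\,\eta_i\Big].
\]
Then $\E(Y_H-Y_{H'})^2=P+\sum_ja_j^2+n\|\alpha-\alpha'\|^2$, where
\[
P=\sum_t\Big[\min(n_t,n_t')\|c_t-c_t'\|^2+(n_t-n_t')_+\|c_t\|^2+(n_t'-n_t)_+\|c_t'\|^2\Big].
\]
Comparing term by term shows that $P\ge\max(D,D')$. By \eqref{eq:incr} and the Sudakov--Fernique inequality,
\[
\E\sup_H\sum_j\gamma_jX_j\le\sqrt6\,\E\sup_HY_H.
\]

Let $L_i^2$ be the supremum of $\sum_{t\ge1}B_{ti}(w_t)^2$ over all sequences $w_1\ge w_2\ge\dots\ge0$ with $\sum_tw_t\le n$. The variables
\[
R_i=L_i+\Big\|\sum_j\zeta_{ji}g_j\Big\|+\sqrt n\,|\eta_i|
\]
are i.i.d.\ and do not depend on $H$. Because the $\alpha_i$ are decreasing with sum at most $1$, summation by parts gives
\[
Y_H\le\sum_i\alpha_iR_i\le\max_{k\le K}\frac1k\sum_{i\le k}R_i.
\]
These averages form a reverse martingale, so Doob's inequality gives
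\[\E\sup_HY_H\le2(\E R_1^2)^{1/2}\le2(\E L_1^2)^{1/2}+4\sqrt n.\]
It remains to show that $\E L_1^2\le Cn$.

\emph{The Brownian term.} For $k\ge0$ let $\mathcal W_k=\{n2^{-r}:r=0,\dots,2k\}$. For $w\in\mathcal W_k$ let
\[
Q_{k,w}=\frac1{2^kw}\sum_{2^k\le t<2^{k+1}}\ \sup_{0\le r\le w}B_{t1}(r)^2.
\]
This is an average of $2^k$ independent copies of $\sup_{r\le1}B(r)^2$. By Doob's inequality, its mean is at most $4$ and its variance is at most $10\cdot2^{-k}$. Hence
\[
\E\sup_{k,w}Q_{k,w}\le4+\Big(\sum_{k\ge0}10(2k+1)2^{-k}\Big)^{1/2}<12.
\]
Given a sequence $(w_t)$ as above, round $w_{2^k}$ up to the nearest $\bar w_k\in\mathcal W_k$. Then $\bar w_k\le2w_{2^k}+n4^{-k}$. Monotonicity gives $\sum_k2^kw_{2^k}\le2n$, and so $\sum_k2^k\bar w_k\le6n$. Since $w_t\le\bar w_k$ for $t\ge2^k$,
\[
\sum_tB_{t1}(w_t)^2\le\sum_k2^k\bar w_kQ_{k,\bar w_k}\le6n\sup_{k,w}Q_{k,w}.
\]
Therefore $\E L_1^2\le72n$.
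\end{proof}

\begin{proof}[Proof of Lemma \ref{le:support}]
Let $z_1',\dots,z_n'$ be an independent copy of the sample. Form $g^+(z)$ by appending the coordinates $n^{-1/2}\psi(z_j',z)$ to $g(z)$, so that $\|g^+\|^2\le3$. Let $\Fscr$ be the class of functions $z\mapsto\max_t\ip{h_t,g^+(z)}$, with $H$ ranging over the ball $\Bscr$ of the enlarged space. It contains the corresponding functions for $g$, and those do not depend on the $z_j'$. By Jensen's inequality,
\[
\E\sup_{H\in\Bscr}|\Gamma_n(H)-\Gamma(H)|\le\E\sup_{\phi\in\Fscr}\Big|\frac1n\sum_j\big(\phi(z_j)-\phi(z_j')\big)\Big|.
\]
Exchanging $z_j$ with $z_j'$ only permutes two coordinates of $g^+$, and so leaves $\Fscr$ unchanged. We may therefore multiply the summands by independent random signs $\epsilon_j$. As $0\in\Fscr$, the right side is at most
\[
4\,\E\sup_{\phi\in\Fscr}\frac1n\sum_j\epsilon_j\phi(z_j)\le4\sqrt{\pi/2}\ \E\sup_{\phi\in\Fscr}\frac1n\sum_j\gamma_j\phi(z_j),
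\]
where the inequality is Jensen's, applied to $\gamma_j=\epsilon_j|\gamma_j|$. Condition on both samples and apply Lemma \ref{le:gauss} to the vectors $g^+(z_j)/\sqrt3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:transfer}]
The map $\tilde g=(1,g)/\sqrt2$ is admissible, and its summaries are $\tilde G=(\pi,G)/\sqrt2$. Both $\|G_T-G_\tau\|_\circ$ and $\|\pi_T-\pi_\tau\|$ are thus at most $\sqrt2\|\tilde G_T-\tilde G_\tau\|_\circ$. Let $\Delta$ be the supremum in Lemma \ref{le:support} for $\tilde g$. We show that $\delta=C(\Delta+n^{-1/2})$ works. We use two facts: $\|\cdot\|_\circ\le\|\cdot\|$, and, by the separation theorem, the $\|\cdot\|_\circ$-distance from $G$ to a convex set $\mathcal C$ is
\[\sup_{H\in\Bscr}\Big[\ip{H,G}-\sup_{G'\in\mathcal C}\ip{H,G'}\Big].\]

(i) For a Borel map $p$ from $[0,1]$ to the probability vectors on $[K]$, let $\tilde G_p$ have rows $\int p_t\tilde g$. These points form a convex set with the same support function as $\{\tilde G_\tau\}$. Hence some $\tilde G_p$ lies within $\Delta+n^{-1/2}$ of $\tilde G_T$.

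As in \cite[Lemma 3]{choi}, we replace $p$ by a labeling. By separability, $[0,1]$ can be divided into countably many Borel sets $E$, on each of which $\tilde g$ varies by at most $n^{-1/2}$. Split each $E$ into $K$ parts of measures $\int_Ep_t$, and let $\tau=t$ on the $t$th part. The function $1\{\tau=t\}-p_t$ integrates to zero over each $E$, so
\[
\sum_t\|\tilde G_{\tau,t}-\tilde G_{p,t}\|\le n^{-1/2}\sum_t\int|1\{\tau=t\}-p_t|\le2n^{-1/2}.
\]
Thus $\|\tilde G_T-\tilde G_\tau\|_\circ\le\Delta+3n^{-1/2}$.

Finally, move the excess measure from the classes with $\pi_\tau(t)>\pi_T(t)$ to those with $\pi_\tau(t)<\pi_T(t)$, so that the proportions become equal. Each class only gains or only loses, so row $t$ of $G_\tau$ moves by at most $\sqrt2|\pi_\tau(t)-\pi_T(t)|$. The total change has norm at most $\sqrt2\|\pi_\tau-\pi_T\|\le2(\Delta+3n^{-1/2})$.

(ii) The point $\tilde G_\tau$ lies within $\Delta$ of a point $G^*$ in the convex hull of $\{\tilde G_T\}$. The rows of $G^*$ have the form $n^{-1}\sum_jp_{jt}\tilde g(z_j)$ for probability vectors $p_j$. If the labels $T_j\sim p_j$ are drawn independently, then $\E\|\tilde G_T-G^*\|^2\le2/n$. Hence some $T$ has $\|\tilde G_T-\tilde G_\tau\|_\circ\le\Delta+\sqrt{2/n}$.
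\end{proof}

\appendix

\section{Proof of Lemma \ref{le:gauss}, Case (b)}\label{app:b}

We will reveal the maximizing $H$ in stages. Each stage uses the following lemma, which makes a random vector conditionally subgaussian, at a cost in mutual information no larger than the variance explained. Its proof is the usual optimality condition for a rate-distortion problem \cite{csiszar}.

\begin{lemma}\label{le:rd}
Let $\xi$ be a random vector in $\R^p$ taking finitely many values. There is a jointly distributed $Y$, taking finitely many values, such that $\E[\xi|Y]=Y$,
\[
I(\xi;Y)\le\E\|Y-\E\xi\|^2,\qquad\text{and}\qquad\E\big[e^{\ip{v,\xi-Y}}\,\big|\,Y\big]\le e^{\|v\|^2/4}\quad\text{for all }v.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the convex hull of the values of $\xi$. For a probability measure $\nu$ on $\mathcal K$, put
\[q_\nu(x)=\int e^{-\|x-y\|^2}\nu(dy),\qquad\Psi(\nu)=-\E\log q_\nu(\xi).\]
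The vector of values of $q_\nu(\xi)$ ranges over the convex hull of a compact set in finite dimension. So $\Psi$ has a minimizer $\nu$ with finite support. Perturbing $\nu$ toward a point mass shows that
\[
\phi(y):=\E\big[e^{-\|\xi-y\|^2}/q_\nu(\xi)\big]\le1
\]
on $\mathcal K$. The same holds on $\R^p$, since projection onto $\mathcal K$ shortens the distances. As $\int\phi\,d\nu=1$, we have $\phi=1$ on the support of $\nu$.

Define $\mathbb P(Y=y|\xi)=\nu(y)e^{-\|\xi-y\|^2}/q_\nu(\xi)$. Then $Y$ has law $\nu$, and $\phi(y+v/2)\le1$ is exactly the claimed exponential bound given $Y=y$. Letting $v\to0$ shows that $\E[\xi|Y]=Y$. Comparing $\nu$ with the point mass at $\E\xi$ gives
\[
I(\xi;Y)=\Psi(\nu)-\E\|\xi-Y\|^2\le\E\|\xi-\E\xi\|^2-\E\|\xi-Y\|^2=\E\|Y-\E\xi\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:gauss}, case (b)]
The case $K=1$ is immediate, so let $K\ge2$. We may assume that the $g_j$ span $\R^d$, and choose coordinates in which $\sum_jg_jg_j^T$ is diagonal. Its entries $\mu_i$ are positive and satisfy $\sum_i\mu_i\le n$. Restrict the supremum to a finite subset of $\Bscr$, and let $H=H(\gamma)$ attain it. Let $X_j=\max_t\ip{h_t,g_j}$, and let $T_j$ be the first maximizing label. We must bound $\E\ip{\gamma,X}$.

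\emph{The stages.} Put $\beta=n\log(2K)>n$ and $\lambda_k=2^{-k}\beta$ for $k\ge0$. Define weights
\[
w_{ki}=\begin{cases}0&\text{if }\mu_i\le\lambda_k,\\ 2^k\max\{1,\mu_i/(K\lambda_k)\}&\text{otherwise.}\end{cases}
\]
Let $\Fscr_0$ be the trivial $\sigma$-field, and note that $w_{0i}=0$ for all $i$. For $k\ge1$, apply Lemma \ref{le:rd} to $\xi=(\sqrt{w_{ki}}H_{ti})_{t,i}$ on each atom of $\Fscr_{k-1}$. Generate the resulting $Y_k$ from $\xi$ and $\Fscr_{k-1}$ with fresh randomness, and let $\Fscr_k=\sigma(Y_1,\dots,Y_k)$. For each row $t$ and each $v$ supported on $\{i:\mu_i>\lambda_k\}$,
\begin{equation}\label{eq:subg}
\E\big[\exp\ip{v,h_t-\E[h_t|\Fscr_k]}\,\big|\,\Fscr_k\big]\le\exp\Big(\sum_{i:\mu_i>\lambda_k}\frac{v_i^2}{4w_{ki}}\Big).
\end{equation}
In particular, $\operatorname{Var}(H_{ti}|\Fscr_k)\le1/(2w_{ki})$ whenever $w_{ki}>0$. It follows that $\E[H|\Fscr_k]\to H$ in $L^2$, and hence that $\E[X|\Fscr_k]\to X$ in $L^2$. Let $D_k=\E[H|\Fscr_k]-\E[H|\Fscr_{k-1}]$ and $e_k=\E\|D_k\|^2$, so that $\sum_ke_k\le1$.

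\emph{Information.} By data processing and Lemma \ref{le:rd},
\[
I(\gamma;Y_k|\Fscr_{k-1})\le\sum_{t,i}w_{ki}\,\E(D_k)_{ti}^2.
\]
The terms with $\mu_i\le K\lambda_k$ total at most $2^ke_k$. If $\mu_i>K\lambda_k$, then $0<w_{ki}\le4w_{k-1,i}$, and the variance bound at stage $k-1$ shows that the term is at most $2$. Therefore
\[
\sum_{k\ge1}2^{-k}I(\gamma;Y_k|\Fscr_{k-1})\le1+2K\sum_i\ \sum_{k:K\lambda_k<\mu_i}2^{-k}\le1+\frac4\beta\sum_i\mu_i\le5.
\]
By the chain rule, $J_k=I(\gamma;Y_1,\dots,Y_k)$ satisfies $\sum_k2^{-k}J_k\le10$. A distribution with mean $a$ has relative entropy at least $\|a\|^2/2$ with respect to the standard normal. Thus $\E\|\E[\gamma|\Fscr_k]\|^2\le2J_k$, and
\begin{equation}\label{eq:info}
\sum_{k\ge1}2^{-k}\,\E\|\E[\gamma|\Fscr_k]\|^2\le20.
\end{equation}

\emph{One increment.} For $k\ge0$, define
\[
a_{jk}=\sum_{i:\mu_i>\lambda_k}g_j(i)^2\min\{1,K\lambda_k/\mu_i\}\le1,\qquad\iota_{jk}=I(T_j;Y_{k+1}|\Fscr_k).
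\]
Summing the geometric tail gives $\sum_ka_{jk}\le\log_2K+3$, and the chain rule gives $\sum_k\iota_{jk}\le\log K$. So the numbers
\[
b_k=2e_{k+1}+\frac4\beta\sum_j(a_{jk}+\iota_{jk})
\]
satisfy $\sum_kb_k\le C$. We claim that any random labels $U_j\in[K]$ with $I(U_j;Y_{k+1}|\Fscr_k)\le\iota_{jk}$ satisfy
\begin{equation}\label{eq:claim}
\sum_j\E\big[(D_{k+1}g_j)_{U_j}^2\big]\le\lambda_kb_k.
\end{equation}

Write $g_j=g_j^-+g_j^+$, where $g_j^-$ keeps the coordinates with $\mu_i\le\lambda_k$. Since $\sum_jg_jg_j^T$ is diagonal, $\sum_j\E\|D_{k+1}g_j^-\|^2\le\lambda_ke_{k+1}$. Next let $\phi_t=(D_{k+1}g_j^+)_t$, which vanishes if $a_{jk}=0$. Otherwise, by \eqref{eq:subg} and Jensen's inequality, $\phi_t$ is subgaussian given $\Fscr_k$, with variance proxy $s^2=2^{-k-1}a_{jk}$. Hence $\E[\exp(\phi_t^2/4s^2)|\Fscr_k]\le\sqrt2$.

We use the entropy inequality $\E_Q\chi\le D(Q\|P)+\log\E_Pe^\chi$ \cite[Ch 4]{blm} on each atom of $\Fscr_k$. Take $Q$ to be the joint law of $(U_j,Y_{k+1})$, $P$ the product of its marginals, and $\chi=\phi_{U_j}^2/4s^2$. Averaging over the atoms gives
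\[
\E\phi_{U_j}^2\le4s^2(\iota_{jk}+1)\le2^{1-k}(a_{jk}+\iota_{jk}).
\]
Combining the two parts by $(x+y)^2\le2x^2+2y^2$ proves \eqref{eq:claim}.

\emph{Chaining.} Let $r_l^2=\E\|X-\E[X|\Fscr_l]\|^2$. Given $\Fscr_l$, let $(H',X',T')$ be a copy of $(H,X,T)$ that is conditionally independent of $H$ and of all later stages. Since $X_j-X_j'\le((H-H')g_j)_{T_j}$,
\[
r_l^2=\sum_j\E(X_j-X_j')_+^2\le\sum_j\E\big[((H-H')g_j)_{T_j}^2\big].
\]
Write $H-H'=(H-\E[H|\Fscr_l])-(H'-\E[H|\Fscr_l])$, and exchange the two copies in the second term. This bounds $r_l$ by the sum of
\[
\Big(\sum_j\E\big[\big((H-\E[H|\Fscr_l])g_j\big)_{U_j}^2\big]\Big)^{1/2}
\]
over the two choices $U=T$ and $U=T'$. Both choices satisfy the hypothesis of \eqref{eq:claim} for $k\ge l$, because $I(T_j';Y_{k+1}|\Fscr_k)=0$. Since $H-\E[H|\Fscr_l]=\sum_{k\ge l}D_{k+1}$, the triangle inequality gives $r_l\le2\sum_{k\ge l}\sqrt{\lambda_kb_k}$. Young's convolution inequality then gives
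\begin{equation}\label{eq:dist}
\sum_{l\ge0}2^lr_l^2\le4\beta\sum_{l\ge0}\Big(\sum_{k\ge l}2^{-(k-l)/2}\sqrt{b_k}\Big)^2\le C\beta.
\end{equation}
Finally, since $\E\gamma=0$,
\begin{align*}
\E\ip{\gamma,X}&=\sum_{l\ge0}\E\big\langle\E[\gamma|\Fscr_{l+1}],\ \E[X|\Fscr_{l+1}]-\E[X|\Fscr_l]\big\rangle\\
&\le\sum_{l\ge0}\big(\E\|\E[\gamma|\Fscr_{l+1}]\|^2\big)^{1/2}r_l\le C\sqrt\beta,
\end{align*}
by \eqref{eq:info}, \eqref{eq:dist} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorems \ref{th:sym} -- \ref{th:lower}}

\begin{proof}[Proof of Theorem \ref{th:sym}]
The map
\[
g(z)=\rho^{-1}\big(\omega(z,\cdot),\ n^{-1/2}\omega(x_1,z),\dots,n^{-1/2}\omega(x_n,z)\big)\in L^2[0,1]\oplus\R^n
\]
is admissible for the sample $x_1,\dots,x_n$. Its last $n$ coordinates give \eqref{eq:cols}, and its first component gives \eqref{eq:rows}. Discarding coordinates does not increase the operator norm, so for all $S,T,\sigma,\tau$,
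\[
\|\Phi_W(S,T)-\Phi_\omega(\sigma,\tau)\|\le\rho\|G_T-G_\tau\|_\op+\rho\|G_S-G_\sigma\|_\op.
\]
Apply case (a) of Lemma \ref{le:transfer} once, to this $g$. Both statements follow with
\[Z=\max_{S,T}\|\Phi_A(S,T)-\Phi_W(S,T)\|+2\sqrt\rho\,\delta,\]
and Lemma \ref{le:noise} bounds the first term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:l1}]
Every $\|\cdot\|_1$ distance in the statement is at most $2$, so we may assume $K\le N$. The vectors $u_s$ in \eqref{eq:entries} have disjoint supports and $\sum_s\|u_s\|^2=1$. Hence $\sum_s|\ip{u_s,v}|\le\|v\|$ for every $v$, and
\[
\|\Phi_W(S,T)-\Phi_\omega(S,\tau)\|_1\le\sum_t\|G_{T,t}-G_{\tau,t}\|\le\sqrt K\|G_T-G_\tau\|.
\]
In the same way, $\|\Phi_\omega(S,\tau)-\Phi_\omega(\sigma,\tau)\|_1\le\sqrt K\|F_S-F_\sigma\|$. Also $\|\pi_T-\pi_\tau\|_1\le\sqrt K\|\pi_T-\pi_\tau\|$, and likewise for the rows. Now repeat the proofs of Theorems \ref{th:main} and \ref{th:sym} with these inequalities, case (b) of Lemma \ref{le:transfer}, and the second bound of Lemma \ref{le:noise}.
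\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
A binomial variable $B$ with variance $v\ge1/4$ has fourth central moment at most $3v^2+v\le7v^2$. By H\"older's inequality, $\E(B-\E B)_+\ge c\sqrt v$. Let $V$ be an average of variables distributed as $(B-\E B)_+$, with any dependence. Then $\E V^2\le v$, and the Paley--Zygmund inequality gives
\begin{equation}\label{eq:pz}
\mathbb P(V\ge c\sqrt v)\ge c.
\end{equation}

1. By symmetry assume $m=N$, and let $\omega\equiv p=\rho/2$. Then $\Phi_\omega(\sigma,\tau)=p\pi_\sigma\pi_\tau^T$, so $\mathcal E\ge\|\Phi_A(S,T)-p\pi_S\pi_T^T\|$ for every $S$ and $T$. Put all rows in class $1$. Put column $j$ in class $1$ if its sum $B_j$ exceeds $mp$, and in class $2$ otherwise. The $(1,1)$ entry gives
\[\mathcal E\ge\frac1{mn}\sum_j(B_j-mp)_+.\]
Apply \eqref{eq:pz} with $v=mp(1-p)\ge m\rho/4\ge1/4$.

2. By symmetry assume $n=N$. Let $q$ be the power of two in $(K/2,K]$, and let $M$ be a $q\times q$ Hadamard matrix. Divide $[0,1]$ into equal intervals $I_1,\dots,I_q$, and let $\omega=(1+M_{uu'})/2$ on $I_u\times I_{u'}$. Let $S$ and $T$ record the intervals that contain the latent variables. Then $\Lambda_A=2\Phi_A(S,T)-\pi_S\pi_T^T$ has $\|\Lambda_A\|_1=1$.

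Given $\sigma$ and $\tau$, let $a_s(u)$ and $b_t(u)$ be the measures of $\{\sigma=s\}\cap I_u$ and $\{\tau=t\}\cap I_u$. The entries of $\Lambda_\omega=2\Phi_\omega(\sigma,\tau)-\pi_\sigma\pi_\tau^T$ are $a_s^TMb_t$. Since $\sum_sa_s(u)=1/q$,
\[
\sum_s|a_s^TMb_t|\le q^{-1}\|Mb_t\|_1\le q^{-1/2}\|Mb_t\|=\|b_t\|.
\]
Moreover,
\[
\|b_t\|\le\min\big\{\pi_\tau(t),\sqrt{\pi_\tau(t)/q}\big\}\le\pi_\tau(t)-\tfrac12(\pi_\tau(t)-1/q)_+.
\]
Let $e$ be the sum of the three $\|\cdot\|_1$ errors for this $(\sigma,\tau)$. Then
\[
2e\ge\|\Lambda_A-\Lambda_\omega\|_1\ge\frac12\sum_t(\pi_\tau(t)-1/q)_+\ge\frac12\Big(\sum_{t\le q}(\pi_T(t)-1/q)_+-e\Big).
\]
Thus $5\mathcal E_1\ge n^{-1}\sum_{t\le q}(n\pi_T(t)-n/q)_+$. Each $n\pi_T(t)$ is binomial with variance $v\ge n/(2q)\ge1/2$. By \eqref{eq:pz}, $\mathcal E_1\ge c\sqrt{q/n}$ with probability at least $c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ac} G. Appert and O. Catoni. New bounds for $k$-means and information $k$-means. arXiv:2101.05728, 2021.
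\bibitem{aav} A. R. Asadi, E. Abbe, and S. Verd\'u. Chaining mutual information and tightening generalization bounds. arXiv:1806.03803, 2018.
\bibitem{bw} X. Bei and W. Wu. The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.
\bibitem{bk} I. Bender and R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.
\bibitem{bdl} G. Biau, L. Devroye, and G. Lugosi. On the performance of clustering in Hilbert spaces. \emph{IEEE Trans. Inform. Theory}, 54, 2008.
\bibitem{bclsv} C. Borgs, J. Chayes, L. Lov\'asz, V. S\'os, and K. Vesztergombi. Convergent sequences of dense graphs II. Multiway cuts and statistical physics. \emph{Ann. of Math.}, 176, 2012.
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{choi} D. Choi. Co-clustering of nonsmooth graphons. arXiv:1507.06352, 2015.
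\bibitem{cw} D. Choi and P. J. Wolfe. Co-clustering separately exchangeable network data. \emph{Ann. Statist.}, 42, 2014.
\bibitem{csiszar} I. Csisz\'ar. On an extremum problem of information theory. \emph{Studia Sci. Math. Hungar.}, 9, 1974.
\bibitem{eldan} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 176, 2020.
\bibitem{glz} C. Gao, Y. Lu, and H. H. Zhou. Rate-optimal graphon estimation. \emph{Ann. Statist.}, 43, 2015.
\bibitem{he} S. He. Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound. arXiv:2611.00682, 2026.
\bibitem{kv} O. Klopp and N. Verzelen. Optimal graphon estimation in cut distance. arXiv:1703.05101, 2017.
\bibitem{ldzk} Y. Lei, \"U. Dogan, D.-X. Zhou, and M. Kloft. Data-dependent generalization bounds for multi-class classification. arXiv:1706.09814, 2017.
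\bibitem{liu} J. Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682, 2025.
\bibitem{maurer} A. Maurer. A vector-contraction inequality for Rademacher complexities. In \emph{Algorithmic Learning Theory}, 2016.
\bibitem{vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
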